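# Density-Dependent Lower Bounds beyond the Thomas-Fermi Approximation for Trapped Bose-Condensed Gases

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive an analytical lower bound for the Gross-Pitaevskii energy of a repulsive condensate in an arbitrary harmonic trap. It is a single quadrature, and it contains the approximation of Zubarev and Kim as a special case. The optimized bound is proved to be within 1% of the exact energy for every trap and every number of atoms. It is exact for spherical traps. In all traps it reproduces first-order perturbation theory for small condensates and the logarithmic surface energy for large ones.

---

Dilute Bose-Einstein condensates at zero temperature are described by the Gross-Pitaevskii (GP) theory [1]. For a large number of atoms $N$ the kinetic energy may be dropped, which gives the Thomas-Fermi (TF) approximation [2]. Zubarev and Kim (ZK) [3] retained part of the kinetic energy by means of three constant parameters and obtained a lower bound for the energy. They found errors below 3% in one trap, but proved no error estimate.

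Other analytical results include variational upper bounds [4], boundary-layer expansions for large $N$ [5,6], and interpolation formulas for spherical, cigar-shaped and disk-shaped traps [7]. The last are accurate, but their errors are known only from numerical tests. Guaranteed lower bounds can also be computed with finite elements [8], at the cost of solving a discretized GP problem for each trap and each $N$.

In this letter we replace the constants of Ref. [3] by functions of the density. The underlying device, adding a total derivative and then minimizing pointwise, is the calibration method of the calculus of variations [9]. The new ingredient is a choice of this derivative for which each density level gives an explicit integral over an ellipsoid. This leads to an error bound that is uniform in $N$ and in the trap anisotropy.

We set $\hbar=m=1$ and $G=4\pi aN$, where $a>0$ is the scattering length. The energy per particle $E$ is the minimum of

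$$
\mathcal E[\Psi]=\int\Big[\frac12|\nabla\Psi|^2+\frac12\sum_{i=1}^3\omega_i^2x_i^2\rho+\frac G2\rho^2\Big]d^3x,\qquad \rho=|\Psi|^2,\quad\int\rho\,d^3x=1. \tag{1}
$$

We introduce auxiliary functions of a density variable $t>0$, namely continuous real $f_i(t)$ and measurable $b_i(t)>0$, subject to

$$
t f_i(t)^2\le\int_0^t[\omega_i^2-b_i(t')]\,dt' . \tag{2}
$$

For any such functions and any real $\mu$, our bound is

$$
E\ \ge\ \mu-\frac{16\sqrt2\,\pi}{15}\int_0^\infty\frac{U(t)_+^{5/2}}{\sqrt{b_1b_2b_3}}\,dt,\qquad U(t)=\mu-Gt-\frac12\sum_i f_i(t), \tag{3}
$$

where $U_+=\max(U,0)$. Let $E_*$ be the supremum of the right-hand side, and let $E_{ZK}$ be the optimized bound of Ref. [3]. We shall prove the following.

**(a)** For all $\omega_i>0$ and $G>0$,

$$
E_{ZK}<E_*\le E\le1.01\,E_* . \tag{4}
$$

In contrast, there are traps for which $E>1.029\,E_{ZK}$.

**(b)** In a spherical trap, $E_*=E$ for every $G$.

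**(c)** In any fixed trap, $E-E_*=O(G^2)$ as $G\to0$. The bound $E_{ZK}$ misses 18% of the term of order $G$.

**(d)** In the TF limit, $E_*$ contains the exact logarithmic correction, uniformly in the anisotropy [Eq. (13)]. This term is absent from $E_{ZK}$.

To prove Eq. (3), put $\psi=|\Psi|$, so that $|\nabla\psi|\le|\nabla\Psi|$, and let $F_i(t)=\int_0^tf_i$. By Eq. (2), $|f_i|\le\omega_i$. We expand the inequality $\int[\partial_i\psi+x_if_i(\rho)\psi]^2\ge0$. Its cross term is $\int x_i\partial_iF_i(\rho)=-\int F_i(\rho)$, so

$$
\int(\partial_i\psi)^2\,d^3x\ge\int\big[F_i(\rho)-x_i^2\rho f_i(\rho)^2\big]d^3x . \tag{5}
$$

Inserting Eqs. (5) and (2) into Eq. (1), we get

$$
\mathcal E-\mu\ge\int d^3x\int_0^{\rho(x)}\Big[\frac12\sum_ib_i(t)x_i^2-U(t)\Big]dt
\ge-\int_0^\infty dt\int\Big[U(t)-\frac12\sum_ib_i(t)x_i^2\Big]_+d^3x . \tag{6}
$$

The last spatial integral extends over an ellipsoid. It equals $(16\sqrt2\pi/15)U_+^{5/2}/\sqrt{b_1b_2b_3}$, which proves Eq. (3).

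Let us next prove (b), taking $\omega_i=1$. The ground state $\psi(r)$ is smooth, positive, nonincreasing and decaying [10], and it satisfies $\nabla^2\psi=(r^2+2G\rho-2\mu)\psi$. If $\psi'(r_0)=0$ for some $r_0>0$, then $\psi''(r_0)=0$, and the differentiated equation gives $\psi'''(r_0)=2r_0\psi(r_0)>0$. This contradicts $\psi'\le0$. Hence $f=-\psi'/(r\psi)$ is positive for $r>0$.

With $\phi=e^{-r^2/2}$, the GP equation gives

$$
[r^3\phi\psi(1-f)]'=r^2\phi\psi\,(2G\rho-2\mu+3).
$$

The bracket on the left vanishes at $r=0$ and at infinity, and the last factor on the right is strictly decreasing. That factor is therefore first positive and then negative, so $f<1$ for all $r\ge0$. In terms of $U=\mu-G\rho-3f/2$, the GP equation and its derivative read

$$
\frac{2U}{r^2}=1-f^2+\frac{f'}r,\qquad (r^3U)'=r^4\Big[2G\rho f+\frac32(1-f^2)\Big]. \tag{7}
$$

Thus $U=0$ at $r=0$, and $U>0$ for $r>0$.

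We now regard $f$ and $b=2U/r^2$ as functions of $t=\rho(r)$. For $t>\rho(0)$ we keep $f$ constant and set $b=1-f^2$. Since $\rho'=-2rf\rho$, Eq. (7) says that $b=1-d(tf^2)/dt$. So $f_i=f$ and $b_i=b$ satisfy Eq. (2) with equality. For the ground state the square leading to Eq. (5) vanishes, and the set $\{\rho>t\}$ is exactly the ball $\{br^2<2U\}$. Both inequalities in Eq. (6) are then equalities, which proves (b).

For a general trap it is convenient to use reduced variables. Let $J=15/(14\pi\,7^{3/2})$, and define $X_i>0$, $I>0$ and $c_i$ by

$$
\omega_i^2X_i=I+\frac1{4X_i},\qquad I=\frac{GJ}{2\sqrt{X_1X_2X_3}},\qquad c_i=\frac1{8IX_i},\qquad C=\sum_ic_i . \tag{8}
$$

The solution is unique because each $X_i$ increases with $I$.

For constant $f_i$ and $b_i=\omega_i^2-f_i^2$, maximizing Eq. (3) over $\mu$ gives $\frac12\sum f_i$ plus the TF energy of a trap with frequencies $\sqrt{b_i}$. This is the bound of Ref. [3], whose parameters are $\gamma_i=f_i^2/\omega_i^2$. It is concave in the $f_i$ and stationary at $f_i=1/(2X_i)$. Hence

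$$
E_{ZK}=I\Big(\frac52+2C\Big),\qquad E=E_{ZK}+I\Delta(c),\qquad E_*=E_{ZK}+I\Delta_*(c), \tag{9}
$$

where the last two relations define $\Delta$ and $\Delta_*$. Measuring $x_i$ in units of $\sqrt{X_i}$, we have

$$
\Delta(c)=\min_\psi\int\Big\{\sum_ic_i\big[4(\partial_i\psi)^2+x_i^2\rho\big]+\frac{r^2\rho}2+\frac{\rho^2}J\Big\}d^3x-\frac52-2C . \tag{10}
$$

The substitutions $t=Is/G$, $\mu=I(\nu+2C)$, $f_i=(1-g_i/2c_i)/2X_i$ and $b_i=Ih_i/X_i$ turn Eqs. (3) and (2) into

$$
\Delta_*(c)=\sup_{\nu,g,h}\Big\{\nu-\frac52-\Big(\frac27\Big)^{5/2}\int_0^\infty\frac{(\nu-s+\sum_ig_i)_+^{5/2}}{\sqrt{h_1h_2h_3}}\,ds\Big\}, \tag{11}
$$

$$
\frac1s\int_0^sh_i(s')\,ds'\le1+2g_i(s)-\frac{g_i(s)^2}{2c_i}. \tag{12}
$$

We allow $c_i=0$, in which case we take $g_i=0$ and $h_i=1$. The choice $\nu=7/2$ then shows that $\Delta_*(0)\ge0$.

The integrand in Eq. (11) has the form $v_+^{5/2}H^{-3/2}$. This is jointly convex and decreasing in $H$, and $H=(h_1h_2h_3)^{1/3}$ is concave. The expression in braces is therefore concave in $(\nu,g,h)$, and it does not contain $c$. The constraints (12) are jointly convex in $(c,g,h)$ and weaken as $c_i$ grows. Consequently **$\Delta_*$ is symmetric, concave and nondecreasing.** In particular,

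$$
\Delta_*(c_1,c_2,c_3)\ge\Delta_*(c_1,c_2+c_3,0)\ge\Delta_*(C,0,0).
$$

We now consider the two limits. Let $\rho_0$ be the oscillator ground-state density. Then

$$
E=\frac12\sum_i\omega_i+\frac G2\int\rho_0^2+O(G^2).
$$

The upper estimate follows by using $\rho_0$ as a trial density. The lower one follows from $\rho^2\ge2\rho\rho_0-\rho_0^2$ and linear perturbation theory.

By Eq. (8), $I$ and $1/c_i$ are of order $G$, and $\Delta=\Delta_\infty+O(G)$ with $\Delta_\infty=(4\pi)^{-3/2}/J-1=0.219\ldots$. For $c_0=\min c_i$, monotonicity and (b) give

$$
\Delta_*(c)\ge\Delta(c_0,c_0,c_0)=\Delta_\infty+O(1/c_0).
$$

Thus $E-E_*=O(G^2)$. The fraction of the first-order term missed by $E_{ZK}$ is $\Delta_\infty/(1+\Delta_\infty)\approx18\%$. This proves (c).

The TF limit is $C\to0$. The precise form of (d) is

$$
\frac5{21}C\ln\frac1C-KC\le\Delta_*(c)\le\Delta(c)\le\frac5{21}C\ln\frac1C+KC \tag{13}
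$$

for small $C$, with an absolute constant $K$. For a sphere of TF radius $R$, the logarithmic term is the known surface energy $(5/2R^2)\ln R$ [5,6].

For the lower estimate it suffices to take $c=(C,0,0)$. Put $k=8C/49$, $\eta=k^{1/3}$, $y=2s/7$ and $u=1/\max(y,\eta)$. We choose

$$
\nu=\frac72-2C,\qquad g_1=2C-\frac72ku,\qquad h_1=1-k\,\frac{d(yu^2)}{dy}.
$$

Equation (12) holds, since its two sides are $1-ku^2$ and $1+2C-ku^2$. Also $|h_1-1|=ku^2\le\eta$ for $y\le1$. The term subtracted in Eq. (11) is

$$
\frac72\int_0^1\frac{(1-y-ku)_+^{5/2}}{\sqrt{h_1}}\,dy
=1-\frac{35k}4\int_0^1\Big(u-\frac{yu^2}2\Big)(1-y)^{3/2}dy+O\Big(k^2\!\int_0^1u^4dy\Big),
$$

by Taylor's formula and one integration by parts. The first integral on the right is $\frac12\ln(1/\eta)+O(1)$, and the remainder is $O(k)$. This gives the lower estimate.

For the upper estimate take $\rho\propto\theta(1-r^2/7)$. Here $\theta(y)=y$ for $y\ge\eta$, $\theta(y)=(y+\eta)^2/4\eta$ for $|y|\le\eta$, and $\theta=0$ otherwise. Let $\rho_{TF}=J(7-r^2)_+/4$. The normalization factor of $\rho$ differs from that of $\rho_{TF}$ by $O(\eta^2)$, so

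$$
\int\Big(\frac{r^2\rho}2+\frac{\rho^2}J\Big)-\frac52=\int\frac{(\rho-\rho_{TF})^2}J+\frac12\int(r^2-7)_+\,\rho=O(\eta^3).
$$

Moreover, $4\int(\partial_i\psi)^2=\frac57\ln(1/\eta)+O(1)$. Equation (10) now completes the proof of Eq. (13).

For practical use, and for the proof of (a), two parameters per axis are enough. Given $p_i$, $q_i\ge0$ and $M>0$, put

$$
s_0=M+\sum_iq_i,\qquad \nu=M-\sum_ip_i,\qquad \tau=\sqrt{s/s_0}.
$$

For $\tau\le1$ we take $g_i=p_i+q_i\tau$, and we continue $g_i$ as a constant beyond. Equality in Eq. (12) gives, for $\tau\le1$,

$$
h_i=1+2p_i+3q_i\tau-\frac{(p_i+q_i\tau)(p_i+2q_i\tau)}{2c_i}. \tag{14}
$$

This function is concave, so it is positive if it is positive at $\tau=0$ and $\tau=1$. For $\tau>1$, $h_i$ equals its mean over $0<s<s_0$ and is positive too. Equation (11) then yields

$$
\Delta_*(c)\ge\delta\equiv\nu-\frac52-2\Big(\frac27\Big)^{5/2}s_0\int_0^1\frac{\tau\,[(1-\tau)(M+s_0\tau)]^{5/2}}{\sqrt{h_1h_2h_3}}\,d\tau . \tag{15}
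$$

The integral can be bounded rigorously by six terms. With $\lambda=s_0/(M+s_0)$ and $\tau=(1-\lambda)z/(1-\lambda z)$, the last term of Eq. (15) becomes

$$
\frac8{63}\Big(\frac27\Big)^{5/2}s_0M^{5/2}(1-\lambda)^2\,\overline W,\qquad W(z)=\frac{(1-\lambda z)^{-8}}{\sqrt{h_1h_2h_3}} . \tag{16}
$$

The bar denotes the mean over $[0,1]$ with weight $z(1-z)^{5/2}$.

Each $h_i$ is a product of two positive affine functions of $\tau$, possibly constant. So $W$ is a product of negative powers of positive affine functions of $z$, with total exponent $-8$. By Feynman's parameter formula it is an average of functions $\ell(z)^{-8}$ with $\ell$ positive and affine. Hence $W^{(10)}\ge0$, and the six-point Gauss-Lobatto rule for this weight gives an upper bound on $\overline W$. Its nodes and weights are:

| $z$ | 0 | 0.12845 | 0.32120 | 0.55109 | 0.77704 | 1 |
|---|---|---|---|---|---|---|
| weight | 0.01300 | 0.23201 | 0.41854 | 0.27518 | 0.06060 | 0.000661 |

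The interior nodes are the zeros of ${}_2F_1(-4,\frac{21}2;3;z)$. Table I lists lower bounds on $\delta$ obtained by evaluating this sum by hand and rounding down.

Let us turn to (a). Row 1 of Table I, concavity and monotonicity give $\Delta_*\ge\min(0.4C,\,0.016)>0$, so $E_*>E_{ZK}$. Row 8 gives $E\ge4.117\,I>1.029\,E_{ZK}$ for the spherical trap with $c_i=1/4$.

It remains to bound $E$ from above. Order the axes so that $c_1\ge c_2\ge c_3$, and put $x=c_1$ and $y=c_2+c_3$. Then $0\le y\le2x$ and $\Delta_*(c)\ge\Lambda(x,y)\equiv\Delta_*(x,y,0)$.

Take a normalized trial function symmetric about the first axis, and dilate each axis so that $\langle x_i^2\rangle=1$. Equation (10) gives $\Delta\le T+D_1x+D_2y$, with the dilation-invariant coefficients

$$
T=\frac1J\int\rho^2\,\prod_i\langle x_i^2\rangle^{1/2}-1,\qquad D_i=4\langle x_i^2\rangle\int(\partial_i\psi)^2-1 .
$$

We use $\psi\propto(1-r^2)_+$, a member of Fetter's family [4], and

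$$
\psi\propto Y(Q)\,e^{-r^2/2},\qquad Y=1+\alpha Q+\beta Q^2,\qquad Q=\kappa x_1^2+x_2^2+x_3^2 . \tag{17}
$$

All integrals for Eq. (17) are Gaussian. Define $[Q^n]_{j,l}$ as $n!$ times the coefficient of $z^n$ in $(1-\kappa z)^{-j}(1-z)^{-l}$, and extend it linearly to polynomials. With $Z=[Y^2]_{1/2,1}$, $Z_1=[Y^2]_{3/2,1}$ and $Z_2=[Y^2]_{1/2,2}$,

$$
1+D_1=\frac{Z_1[(Y-2\kappa Y')^2]_{3/2,1}}{Z^2},\qquad
1+D_2=\frac{Z_2[(Y-2Y')^2]_{1/2,2}}{Z^2},
$$

$$
1+T=(1+\Delta_\infty)\,\frac{[Y(Q/2)^4]_{1/2,1}\,Z_1^{1/2}Z_2}{Z^{7/2}} . \tag{18}
$$

The values, rounded up, are given in Table II.

By Eq. (9), the inequality $E\le1.01E_*$ follows if at each point $(x,y)$ some trial function satisfies

$$
S\equiv1.01\,\Lambda(x,y)+0.025+0.02(x+y)-T-D_1x-D_2y\ge0 . \tag{19}
$$

For a fixed trial function $S$ is concave, so on a convex polygon it is enough to check the vertices. Furthermore, $S$ is nondecreasing in $x$ if $D_1\le0.02$, and nondecreasing in $y$ if $D_2\le0.02$.

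Let $P_0$ be the origin, and let $P_1,\dots,P_7$ be the points $(c_1,c_2)$ in rows 1–7 of Table I. Let $P_n'$ be the point on the line $y=2x$ with the same $x+y$ as $P_n$. For $n=3,6,7$ it is the mirror image of $P_n$ in the diagonal. For $n=1$ it lies between $P_1$ and its mirror image. In these four cases $\Lambda(P_n')\ge\Lambda(P_n)$.

The eight cells of Table II cover the sector $0\le y\le2x$:

- Cells 1–4 fill the part to the left of the broken line $P_4P_5P_6'$, which passes through $P_6$.
- Cell 5 is the trapezoid $0.75\le x+y\le1.35$, $x/2\le y\le2x$.
- Cells 6, 7 and 8 contain the remaining points with $y\le0.15$, $0.15\le y\le0.45$ and $y\ge0.45$, respectively.

The last column of Table II shows that $S>0$ at every vertex. The conditions on $D_1$ and $D_2$ hold in the unbounded directions. This proves Eq. (19) and completes (a).

This argument used only the tabulated values, concavity and monotonicity. The smallest concave nondecreasing function above those vertex values therefore gives a piecewise linear correction to $E_{ZK}$ that is already a lower bound accurate to 1%.

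As an example we take the $^{87}$Rb trap studied in Refs. [3,11], with $\omega_z/\omega_\perp=\sqrt8$ and $a/a_\perp=4.33\times10^{-3}$, where $a_\perp$ is the radial oscillator length. Table III compares Eq. (15) with the numerical energies of Ref. [11], as quoted in Ref. [3]. The deviations fall from 1.4–2.5% to about 0.2% or less.

In very anisotropic traps a more sensitive test is the interaction shift $E-\frac12\sum\omega_i$. If $n$ of the $c_i$ tend to infinity and the others to zero, the shift is asymptotically $I[\Delta+(5-n)/2]$. The cases $n=1,2,3$ are the quasi-two-dimensional, quasi-one-dimensional and ideal-gas regimes. The standard product of oscillator and TF profiles gives $\Delta\le0.082$, $0.156$ and $0.220$, respectively. The ZK bound falls short of the corresponding shifts by 3.9%, 9.4% and 18%. Rows 9–11 of Table I fall short by less than 0.8%, 1.5% and 1.9%.

In conclusion, making the parameters of the ZK approximation depend on the density gives a lower bound for the GP energy with a proved error of at most 1% for all harmonic traps and all $N$. The bound is exact for spherical traps and has the correct leading corrections at both small and large $N$. Our results concern the ground state only. We make no claim about the accuracy of the time-dependent scaling equations of Refs. [3,12].

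---

**Table I.** Lower bounds on $\delta$ from Eqs. (14)–(16). An axis with $c_i=0$ has $p_i=q_i=0$. When $c_3=c_2$, the third axis has the same parameters as the second. Rows 12–14 belong to Table III, with the $c_i$ rounded down.

| Row | $(c_1,c_2,c_3)$ | $p_1$ | $q_1$ | $p_2$ | $q_2$ | $M$ | $\delta\ge$ |
|---|---|---|---|---|---|---|---|
| 1 | (0.04, 0, 0) | −0.115 | 0.19 | 0 | 0 | 3.40 | 0.016 |
| 2 | (0.14, 0, 0) | −0.225 | 0.42 | 0 | 0 | 3.31 | 0.033 |
| 3 | (0.2, 0.1, 0) | −0.255 | 0.51 | −0.18 | 0.34 | 3.13 | 0.064 |
| 4 | (0.5, 0, 0) | −0.33 | 0.72 | 0 | 0 | 3.23 | 0.051 |
| 5 | (0.6, 0.15, 0) | −0.335 | 0.76 | −0.215 | 0.43 | 3.04 | 0.084 |
| 6 | (0.5, 0.25, 0) | −0.32 | 0.72 | −0.265 | 0.56 | 3.01 | 0.089 |
| 7 | (0.9, 0.45, 0) | −0.35 | 0.84 | −0.31 | 0.70 | 2.95 | 0.103 |
| 8 | (0.25, 0.25, 0.25) | −0.24 | 0.53 | −0.24 | 0.53 | 2.90 | 0.117 |
| 9 | (∞, 0, 0) | −0.41 | 0.97 | 0 | 0 | 3.18 | 0.066 |
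| 10 | (∞, ∞, 0) | −0.40 | 1.05 | −0.40 | 1.05 | 2.85 | 0.132 |
| 11 | (∞, ∞, ∞) | −0.38 | 1.20 | −0.38 | 1.20 | 2.56 | 0.197 |
| 12 | (0.946, 0.233, 0.233) | −0.34 | 0.85 | −0.24 | 0.52 | 2.82 | 0.129 |
| 13 | (0.349, 0.0655, 0.0655) | −0.29 | 0.60 | −0.13 | 0.24 | 3.04 | 0.085 |
| 14 | (0.0649, 0.009, 0.009) | −0.145 | 0.255 | −0.034 | 0.056 | 3.32 | 0.032 |

**Table II.** Trial functions and the cells on which they satisfy Eq. (19). A cell is the convex hull of its vertices, extended along any directions listed. The last column is a lower bound on $S$ at the vertices, obtained from Table I.

| Cell | $(\kappa,\alpha,\beta)$ | $T$ | $D_1$ | $D_2$ | Vertices; directions | $S\ge$ |
|---|---|---|---|---|---|---|
| 1 | $\psi\propto(1-r^2)_+$ | 0.0186 | 0.5556 | 0.5556 | $P_0,P_1,P_1'$ | 0.0011 |
| 2 | (1, 0.2, 0.2) | 0.0321 | 0.2027 | 0.2027 | $P_1,P_2,P_3',P_1'$ | 0.0006 |
| 3 | (0.8, 0.3, 0.18) | 0.0483 | 0.0735 | 0.1917 | $P_2,P_4,P_5,P_3'$ | 0.0014 |
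| 4 | (0.9, 0.3, 0.12) | 0.0686 | 0.0586 | 0.0922 | $P_3',P_5,P_6'$ | 0.0005 |
| 5 | (1, 0.45, 0) | 0.0970 | 0.0425 | 0.0425 | $P_6,P_7,P_7',P_6'$ | 0.0010 |
| 6 | (0.5, 0.25, 0.2) | 0.0748 | 0.0160 | 0.2466 | $P_4,P_5$; (1,0) | 0.0034 |
| 7 | (0.7, 0.25, 0.12) | 0.0950 | 0.0185 | 0.0842 | $P_5,P_6,P_7$; (1,0) | 0.0045 |
| 8 | (1, 0.32, 0) | 0.1275 | 0.0191 | 0.0191 | $P_7,P_7'$; (1,0), (1,2) | 0.0027 |

**Table III.** Energy per particle for $^{87}$Rb, in units of $\hbar\omega_\perp$.

| $N$ | $I$ | $E_{ZK}$ | $E_{ZK}+I\delta$ | Numerical [11] |
|---|---|---|---|---|
| 500 | 0.6044 | 3.219 | 3.297 | 3.30 |
| 2000 | 1.2989 | 4.494 | 4.604 | 4.61 |
| 20000 | 3.6919 | 9.842 | 9.960 | 9.98 |
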